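\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Do}{\mathring{\mathcal{D}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\hD}{\hat{D}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strong Interactions and Positive Energy\\ in the Nonlinear DGP Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact formula for the ADM energy in the model of Dvali, Gabadadze, and Porrati (DGP), without assuming symmetry, weak fields, or a decoupling limit. Its only indefinite term is a nonlinear completion of the cubic Goldstone Hamiltonian. Let $1/m$ be the crossover length, and let $H$ and $J$ be the energy and momentum components of the Brown--York tensor of the brane. We prove that $E\ge|P|$ if matter obeys the dominant energy condition and $3m+H\ge|J|$. The constant $3m$ is optimal, and zero energy singles out the flat and self-accelerating vacua. We also determine the strong interaction scale without perturbation theory. With 4D gravity weak and the stability condition satisfied with a margin, the least energy that produces $|H|\ge m+|J|$ over a length $L\ll1/m$ is bounded above and below by multiples of $\Lambda^6L^5$, where $\Lambda^3=m^2M_4$. The bulk field may be arbitrarily strong. Finally, we extend the energy theorem to an anti-de Sitter bulk.
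\end{abstract}

\section{Introduction}

The DGP model \cite{DGP} is 5D gravity on a space whose boundary, the brane, carries an Einstein term of its own:
\begin{equation}
S=2M_5^3\int d^5x\sqrt{-G}\,R(G)+\int d^4x\sqrt{-\gamma}\,\bigl[-4M_5^3K+2M_4^2R(\gamma)\bigr]+S_{\rm matter}.
\end{equation}
Two scales built from the Planck masses govern its dynamics,
\begin{equation}
m=M_5^3/M_4^2,\qquad \Lambda=(m^2M_4)^{1/3}.
\end{equation}
The first marks the crossover between 4D and 5D gravity. The second was found by Luty, Porrati, and Rattazzi \cite{LPR}. Expanding about flat space, they showed that a brane-bending Goldstone mode $\pi$ has a cubic interaction that becomes strong at momenta of order $\Lambda$. They also found a spherically symmetric solution with negative energy. Since its extrinsic curvature is at least of order $m$, they argued that such instabilities occur only where the effective theory fails.

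The first conclusion rests on power counting, and the second on one family of solutions. Nicolis and Rattazzi \cite{NR} strengthened the picture by isolating $\pi$ in a decoupling limit, where it becomes the cubic Galileon \cite{NRT}. They proved that for a large class of sources its short-wavelength fluctuations are healthy. This is a local property, and it does not determine the sign of the total energy. The Galileon Hamiltonian is in fact indefinite \cite{Siv}, and Gregory, Kaloper, Myers, and Padilla \cite{GKMP} showed that the 5D energy is unbounded below on the self-accelerating branch \cite{Def}. The perturbative treatment has also been debated: a cubic-order calculation by Rubakov gave a different scale \cite{Rub}, and the truncation to $\pi$ was questioned in Ref.~\cite{GI}. It is therefore desirable to have statements about gauge-invariant quantities in the full theory.

The known positive energy theorems do not supply them. For a noncompact boundary, the theorem of Almaraz, de Lima, and Mari \cite{ALM} (see also \cite{ABL,Chai}) requires
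\begin{equation}\label{old}
H\ge|J|,
\end{equation}
where $H$ and $J_a$ are the components $S_{00}$ and $S_{0a}$ of the Brown--York tensor $S_{\mu\nu}=\gamma_{\mu\nu}K-K_{\mu\nu}$. For $M_4=0$ this is the dominant energy condition for brane matter. In DGP it is violated by arbitrarily small Goldstone waves, so it covers no neighborhood of the vacuum. Theorems of Herzlich's type \cite{Her,Rau} do allow $H<0$, but they concern time-symmetric data with a compact boundary.

In this paper we derive an exact expression for the energy, Eq.~\eqref{energy} below. It has the following consequences, whose precise hypotheses are given in the text.
\begin{itemize}
\item[$(i)$] The least energy needed to drive a region of size $L\ll1/m$ into the nonlinear regime satisfies
\begin{equation}\label{twosided}
c_1\Lambda^6L^5\le E_*(L)\le c_2\Lambda^6L^5,
\end{equation}
with numerical constants $c_1,c_2>0$. An energy $1/L$, that of a single quantum, is therefore enough just when $L\lesssim1/\Lambda$. The lower bound holds for arbitrary bulk geometry.
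\item[$(ii)$] The inequality $E\ge|P|$ holds with Eq.~\eqref{old} weakened to
\begin{equation}\label{cond}
3m+H\ge|J|.
\end{equation}
The flat vacuum satisfies this strictly and the self-accelerating vacuum saturates it. The constant $3m$ cannot be increased.
\item[$(iii)$] For a smooth solution with a connected, asymptotically flat brane, a moment of time symmetry, and $T^\mu{}_\mu<12M_4^2m^2$, Eq.~\eqref{cond} is automatic. These solutions have nonnegative energy however large their curvature.
\end{itemize}

We use Witten's spinor method \cite{Wit,PT}, together with the decomposition of a spinor derivative familiar from Friedrich's eigenvalue bound \cite{Fri}. The new step is to add the Witten identities of the bulk and of the brane, and to couple them through a boundary condition, Eq.~\eqref{bvp}, that contains a tangential derivative and the scale $m$.

Section 2 sets up the initial data and the spinor identities. Section 3 derives the energy formula and proves positivity. Section 4 proves Eq.~\eqref{twosided}. Section 5 treats zero and negative energy and proves $(iii)$. Section 6 extends positivity to a curved bulk.

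\section{Initial Data and Spinors}

\subsection{Constraints and Asymptotics}

Let $n$ be the outward unit normal of the brane, and $K_{\mu\nu}=-\ip{\nabla_\mu n}{e_\nu}$. The bulk is Ricci flat, and on the brane
\begin{equation}\label{brane}
\G_{\mu\nu}+mS_{\mu\nu}=\frac{T_{\mu\nu}}{4M_4^2},
\end{equation}
where $\G$ is the Einstein tensor of $\gamma$. Take a spacelike slice $V$ that meets the brane orthogonally in $\Sigma=\p V$. It has metric $g$, future unit normal $e_0$, and second fundamental form $k_{ij}=\ip{\nabla_ie_0}{e_j}$. We use orthonormal frames, with $i,j=1,\ldots,4$ along $V$, $a,b=1,2,3$ along $\Sigma$, and $\mu=(0,a)$. Then
\begin{equation}
H=-K_{aa},\qquad J_a=-K_{0a}=-k(e_a,n).
\end{equation}
Thus $H$ is the mean curvature of $\Sigma$ in $V$. It is positive when $V$ is a Euclidean ball.

The bulk constraints are $R(g)+(\tr k)^2-|k|^2=0$ and $\nabla_j(k_{ij}-\delta_{ij}\tr k)=0$. The brane constraints are the $0\mu$ components of Eq.~\eqref{brane}, in which
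\begin{equation}
\G_{00}=\tfrac12\bigl(R_\Sigma+k_{aa}k_{bb}-k_{ab}k_{ab}\bigr),\qquad
\G_{0a}=\nabla^\Sigma_b(k_{ab}-\delta_{ab}k_{cc}).
\end{equation}

By \emph{data} we mean a smooth solution of these constraints with the following properties. The manifold $V$ is connected, spin, and complete as a metric space. Matter obeys the dominant energy condition $T_{00}\ge(T_{0a}T_{0a})^{1/2}$. There is a distinguished end in which, with $h_{ij}=g_{ij}-\delta_{ij}$,
\begin{equation}
|h|+r|\p h|+r^2|\p^2h|+r|k|+r^2|\p k|=O(r^{-\tau}),\qquad\tau>1.
\end{equation}
This is either a \emph{half-space end} $\{r>r_0,\ x^4\ge0\}$, on whose boundary $x^4=0$ we require $T_{00}$ to be integrable, or a \emph{Euclidean end} $\{r>r_0\}$, which no brane reaches. The flat vacuum has the first kind and the self-accelerating vacuum the second. We allow $\Sigma$ to be disconnected and $V$ to have other ends, so black holes with complete interiors are included.

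The energy and momentum are \cite{ALM}
\begin{align}
E&=2M_5^3\lim_{r\to\infty}\Bigl[\int_{S_r}(\p_jh_{ij}-\p_ih_{jj})\frac{x^i}{r}+\oint_{\p S_r}h_{4a}\frac{x^a}{r}\Bigr],\label{ADM}\\
P_j&=-4M_5^3\lim_{r\to\infty}\int_{S_r}(k_{ij}-\delta_{ij}\tr k)\frac{x^i}{r}.
\end{align}
Here $S_r$ is a coordinate hemisphere or sphere. For a half-space end, $P$ denotes the three components along the brane. The limits exist when $H$ and $J$ are integrable in the end. This follows from Eq.~\eqref{brane}, because $\G_{0\mu}=O(r^{-\tau-2})$.

\subsection{The Two Witten Identities}

We use four-component spinors on $V$ with their positive Hermitian product. The same symbol denotes a vector and its Dirac matrix. So $e_0$ is Hermitian with $e_0^2=1$, while the $e_i$ are anti-Hermitian with $e_i^2=-1$. Define
\begin{equation}
\hn_i=\nabla_i+\tfrac12k_{ij}e_je_0,\qquad \hD=e_i\hn_i,\qquad \sigma_{ij}=e_ie_j+\delta_{ij}.
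\end{equation}
The operator $\hD$ is formally self-adjoint. Every spinor defines a future-directed causal vector,
\begin{equation}
X_\psi^0=|\psi|^2,\qquad X_\psi^i=\ip{\psi}{e_ie_0\psi}.
\end{equation}
With the bulk constraints imposed, Witten's identity \cite{Wit,PT} is
\begin{equation}\label{W5}
\nabla_i\Re\ip{\psi}{\sigma_{ij}\hn_j\psi}=|\hn\psi|^2-|\hD\psi|^2.
\end{equation}

On the brane, the Hermitian matrix $\Gamma=in$ is the 4D chirality. We split
\begin{equation}
\psi|_\Sigma=\chi+\lambda,\qquad\Gamma\chi=\chi,\qquad\Gamma\lambda=-\lambda.
\end{equation}
Since $e_ae_0$ commutes with $\Gamma$, we have $X_\psi^\mu=X^\mu_\chi+X^\mu_\lambda$. The spin connection of $\gamma$ along $\Sigma$ is $\D_a=\nabla^\Sigma_a+\frac12k_{ab}e_be_0$. It preserves chirality, and it is related to the bulk connection by
\begin{equation}\label{gauss}
\hn_a=\D_a-\tfrac12K_{a\mu}\,n\,e^\mu .
\end{equation}
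The operator $A=ne_a\D_a$ is elliptic and formally self-adjoint on $\Sigma$, and it reverses chirality. Using $ne_an=e_a$ and $e^0=-e_0$, we find that the flux in Eq.~\eqref{W5} through $\Sigma$ is governed by
\begin{equation}\label{bdyop}
n^i\sigma_{ij}\hn_j=ne_a\hn_a=A-\tfrac12(H+J_ae_ae_0).
\end{equation}

The brane has its own Witten identity. Its right-hand side is $|\D\chi|^2-|A\chi|^2+\frac12\G_{0\mu}X_\chi^\mu$. We separate the gamma-traceless part of the derivative,
\begin{equation}\label{twistor}
\Do_a\chi=\D_a\chi+\tfrac13ne_aA\chi,\qquad |\D\chi|^2=|\Do\chi|^2+\tfrac13|A\chi|^2,
\end{equation}
and eliminate $\G_{0\mu}$ with Eq.~\eqref{brane}. This gives
\begin{equation}\label{W4}
\nabla^\Sigma_a\Re\ip{\chi}{\sigma_{ab}\D_b\chi}
=|\Do\chi|^2-\tfrac23|A\chi|^2+\frac{T_{0\mu}X^\mu_\chi}{8M_4^2}-\frac m2S_{0\mu}X^\mu_\chi .
\end{equation}

\subsection{Fluxes at Infinity}

Let $\psi_0$ be supported in the distinguished end, with constant components $\psi_\infty$ at large $r$ in an asymptotically Cartesian frame. Write $X_\infty$ for the vector defined by $\psi_\infty$. For a Euclidean end it is standard \cite{PT} that the flux in Eq.~\eqref{W5} through $S_r$ tends to
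\begin{equation}\label{flux}
\frac{EX^0_\infty-P\cdot X_\infty}{8M_5^3}.
\end{equation}

For a half-space end we choose the $e_a$ tangent to the surfaces of constant $x^4$, and take $\Gamma\psi_0=\psi_0$ on $\Sigma$. Then Eq.~\eqref{flux} still holds, as in Ref.~\cite{ALM}. To check it, write $e_i=\p_i+(b_{ij}-\frac12h_{ij})\p_j+O(r^{-2\tau})$, where $b$ is antisymmetric and $b_{4a}=-\frac12h_{4a}$. Products of two distinct $e_i$ are anti-Hermitian, and $e_1e_2e_3e_4$ reverses chirality, so neither contributes to the flux. What is left is
\begin{align}
\Re\ip{\psi_0}{\sigma_{ij}\hn_j\psi_0}&=-\tfrac12(\operatorname{div}e_i)X_\infty^0+\tfrac12(k_{ij}-\delta_{ij}\tr k)X^j_\infty,\\
-\tfrac12\operatorname{div}e_i&=\tfrac14(\p_jh_{ij}-\p_ih_{jj})-\tfrac12\p_jb_{ij}+O(r^{-2\tau-1}).
\end{align}
The last term of Eq.~\eqref{ADM} now comes from Stokes' theorem, which for any antisymmetric $b$ reads
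\begin{equation}\label{stokes}
\int_{S_r}\p_jb_{ij}\,\frac{x^i}r=\oint_{\p S_r}b_{4a}\frac{x^a}r.
\end{equation}
The flux in Eq.~\eqref{W4} through $\p S_r$ is $O(r^{1-\tau})$, and vanishes in the limit.

For either kind of end we can choose a unit $\psi_\infty$ with $P\cdot X_\infty=|P|$. In the chiral case this is because the $e_ae_0$ act on spinors of fixed chirality as Pauli matrices.

\section{An Exact Formula for the Energy}

\subsection{Completing the Square}

Let $\psi=\psi_0+\xi$, where $\xi$ is smooth with compact support and need not vanish on $\Sigma$. Then $\lambda$ has compact support. Integrating Eq.~\eqref{W5} and using Eq.~\eqref{bdyop}, we get
\begin{equation}
\frac{EX^0_\infty-P\cdot X_\infty}{8M_5^3}+\int_V|\hD\psi|^2
=\int_V|\hn\psi|^2+\int_\Sigma\Bigl[\tfrac12S_{0\mu}(X^\mu_\chi+X^\mu_\lambda)-2\Re\ip{\lambda}{A\chi}\Bigr].
\end{equation}
The integral of Eq.~\eqref{W4} over $\Sigma$ is zero. We add $1/m$ times this integral to the right-hand side, which cancels $S_{0\mu}X^\mu_\chi$. The price is a negative term in $|A\chi|^2$, and the usual boundary condition $\lambda=0$ would leave it uncontrolled. We keep $\lambda$ instead, and use
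\begin{equation}
-\frac2{3m}|A\chi|^2-2\Re\ip\lambda{A\chi}
=-\frac2{3m}\Bigl|A\chi+\frac{3m}2\lambda\Bigr|^2+\frac{3m}2|\lambda|^2.
\end{equation}
The result is
\begin{equation}\label{master}
\frac{EX^0_\infty-P\cdot X_\infty}{8M_5^3}+\int_V|\hD\psi|^2+\frac2{3m}\int_\Sigma\Bigl|A\chi+\frac{3m}2\lambda\Bigr|^2=\Q[\psi],
\end{equation}
where
\begin{equation}\label{Q}
\Q[\psi]=\int_V|\hn\psi|^2+\int_\Sigma\Bigl[\frac{|\Do\chi|^2}m+\frac{T_{0\mu}X^\mu_\chi}{8M_5^3}
+\frac{(3m+H)|\lambda|^2+J_aX^a_\lambda}2\Bigr].
\end{equation}
Each of the four terms of $\Q$ is nonnegative when Eq.~\eqref{cond} holds. Nothing in the derivation distinguishes the two chiralities, so there is also a \emph{mirror identity} in which they are exchanged.

Eq.~\eqref{master} tells us which equations to impose:
\begin{equation}\label{bvp}
\hD\psi=0\ \text{ in }V,\qquad A\chi+\frac{3m}2\lambda=0\ \text{ on }\Sigma.
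\end{equation}

\subsection{Solving the Boundary Problem}

We now assume Eq.~\eqref{cond} and solve Eq.~\eqref{bvp}. The Hilbert space strategy is the standard one \cite{BC}. The point specific to our boundary condition is that its adjoint is its mirror image.

First, for each compact set $U\subset V$ there is a constant $C_U$ such that
\begin{equation}\label{poincare}
\int_U|\xi|^2+\int_{\rm end}\frac{|\xi|^2}{r^2}\le C_U\int_V|\hn\xi|^2
\end{equation}
for all compactly supported $\xi$. To see this, use $|d|\xi||\le|\hn\xi|+\frac12|k||\xi|$ in Hardy's inequality $\int_R^\infty f^2r\,dr\le\int_R^\infty f'^2r^3dr$ along radial rays. For large $R$ the term in $k$ can be absorbed, since $r|k|\to0$. Integrating the same differential inequality along paths carries the bound from the end to $U$.

Second, we need two local regularity results for Dirac operators \cite{BB}. If $\phi$ is locally square integrable up to $\Sigma$ and $\hD\phi=0$, then $\phi$ has a boundary value in the Sobolev space $H^{-1/2}_{\rm loc}$, and Green's formula holds. If one chiral half of this boundary value lies in $H^{s+1/2}_{\rm loc}$ for an integer $s\ge0$, then $\phi\in H^{s+1}_{\rm loc}$ up to $\Sigma$. (The second statement is the regularity of the MIT bag condition.)

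It follows that weak solutions of Eq.~\eqref{bvp} are smooth. Indeed, $\lambda\in H^{s-1/2}_{\rm loc}$ gives $\chi\in H^{s+1/2}_{\rm loc}$ by the ellipticity of $A$. Then $\psi\in H^{s+1}_{\rm loc}$, so $\lambda\in H^{s+1/2}_{\rm loc}$, and we iterate starting from $s=0$. The same applies to the mirror problem.

Now consider the map
\begin{equation}
\mathcal L\xi=\bigl(\hD\xi,\ A\xi_++\tfrac32m\,\xi_-\bigr)
\end{equation}
on smooth compactly supported spinors, where the subscripts give the chirality. We claim that its range is dense in $L^2(V)\oplus L^2_-(\Sigma)$, the second summand consisting of spinors of negative chirality and having weight $2/(3m)$. Suppose that $(\phi,\eta)$ is orthogonal to the range. Taking $\xi$ supported away from $\Sigma$ gives $\hD\phi=0$. For general $\xi$, Green's formula and $n=-i\Gamma$ then give
\begin{equation}
\int_\Sigma\Bigl[\bigl\langle i\phi_++\tfrac2{3m}A\eta,\ \xi_+\bigr\rangle+\ip{\eta-i\phi_-}{\xi_-}\Bigr]=0
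\end{equation}
in the sense of distributions. Hence $\eta=i\phi_-$ and $A\phi_-+\frac32m\phi_+=0$. So $\phi$ solves the mirror problem, and is smooth.

By completeness there are compactly supported cutoffs $f_j$, eventually equal to 1 on every compact set, with $|df_j|\le1/j$. The mirror identity for $f_j\phi$ has no term at infinity, and it yields
\begin{equation}
\int_V|\hn(f_j\phi)|^2\le\frac1{j^2}\Bigl[\int_V|\phi|^2+\frac2{3m}\int_\Sigma|\eta|^2\Bigr]\longrightarrow0.
\end{equation}
By Eq.~\eqref{poincare}, $\phi=0$. Then $\eta=0$ as well, which proves the claim.

The falloff conditions make $\mathcal L\psi_0$ square integrable. We can therefore choose $\psi_j=\psi_0+\xi_j$ with $\mathcal L\psi_j\to0$. Applying Eq.~\eqref{master} to differences gives
\begin{equation}
\Q[\xi_j-\xi_l]=\|\mathcal L(\xi_j-\xi_l)\|^2\longrightarrow0.
\end{equation}
By Eq.~\eqref{poincare}, $\psi_j$ converges in $H^1_{\rm loc}$ to a weak, and hence smooth, solution $\psi$ of Eq.~\eqref{bvp}. Each term in $\Q$ is the squared $L^2$ norm of a local expression linear in the spinor. These expressions form Cauchy sequences, so $\Q[\psi_j]\to\Q[\psi]$. Passing to the limit in Eq.~\eqref{master}, we obtain our basic result.

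\medskip\noindent
\emph{For all data with $3m+H\ge|J|$, and every $\psi_\infty$ allowed in Section 2.3, there is a smooth solution of Eq.~\eqref{bvp} such that}
\begin{equation}\label{energy}
\boxed{\begin{aligned}
EX^0_\infty-P\cdot X_\infty={}&8M_5^3\int_V|\hn\psi|^2+\int_\Sigma\bigl[8M_4^2|\Do\chi|^2+T_{0\mu}X^\mu_\chi\bigr]\\
&+4M_5^3\int_\Sigma\bigl[(3m+H)|\lambda|^2+J_aX^a_\lambda\bigr].
\end{aligned}}
\end{equation}
\emph{In particular, $E\ge|P|$.}

\subsection{The Goldstone Mode}

The first line of Eq.~\eqref{energy} contains the contributions of bulk gravity, brane gravity, and matter. To identify the second line we evaluate it at leading order in the decoupling limit. This serves only as an interpretation, and no proof below depends on it.

Let the bulk be the flat region $y\ge\pi(x)$, with $\psi$ constant. At leading order
\begin{equation}
H=\nabla^2\pi,\qquad J_a=\p_a\dot\pi,\qquad\lambda=-\tfrac i2\,\p_\mu\pi\,e^\mu\psi_\infty .
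\end{equation}
Averaging over two orthonormal choices of $\psi_\infty$ removes $P$. It replaces $|\lambda|^2$ by $\frac14(\dot\pi^2+|\nabla\pi|^2)$ and $X^a_\lambda$ by $-\frac12\dot\pi\,\p_a\pi$. After one integration by parts, the second line becomes
\begin{equation}\label{galileon}
M_5^3\int d^3x\,\bigl[(3m+2\nabla^2\pi)\,\dot\pi^2+(3m+\nabla^2\pi)|\nabla\pi|^2\bigr].
\end{equation}
This is the energy of the Lagrangian $-M_5^3(\p\pi)^2(3m+\Box\pi)$ of Refs.~\cite{LPR,NR}. Thus $\lambda$ is the nonlinear counterpart of $\p\pi$. In this variable the exact Goldstone energy still consists of a kinetic term and a single interaction, which compete when $H$ or $J$ is of order $m$.

\section{Strong Interactions}

We can now ask a gauge-invariant question: how much energy does it take to make the interaction compete with the kinetic term throughout a region of size $L$? Consider data with a half-space end and $\Sigma=\mathbb R^3$, and impose three conditions.
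\begin{itemize}
\item[(a)] Gravity on the brane is weak. By this we mean only that the metric of $\Sigma$ lies between $\frac12\delta_{ab}$ and $2\delta_{ab}$ in some global coordinates, and that $\int_\Sigma k_{ab}k_{ab}\le c_0L$.
\item[(b)] Eq.~\eqref{cond} holds with a margin: $3m+H\ge|J|+m$.
\item[(c)] The interaction is strong on a coordinate ball of radius $L$: there, $|H|\ge|J|+m$.
\end{itemize}
The bulk fields need not be small. Some condition such as (b) is necessary, since Section 5.2 shows that the energy can otherwise be negative. Let $E_*(L)$ be the infimum of $E$ over these data. We will show the following.

\medskip\noindent
\emph{There are positive numerical constants $c_0,c_1,c_2,\ep_0$ such that
$c_1\Lambda^6L^5\le E_*(L)\le c_2\Lambda^6L^5$ whenever $mL\le\ep_0$.}

\subsection{The Lower Bound}

In this subsection $c$ and $C$ denote positive numerical constants, norms are taken on $\Sigma$, and $mL\le1$. Choose a unit $\psi_\infty$ with $P\cdot X_\infty=|P|$, and define the length $\ell=(E-|P|)/M_4^2$. By Eq.~\eqref{bvp}, $m^2|\lambda|^2=\frac49|A\chi|^2$. Eq.~\eqref{energy} and (b) therefore imply
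\begin{equation}\label{control}
8\|\Do\chi\|_2^2+\frac{16}9\|A\chi\|_2^2+\frac1{M_4^2}\int_\Sigma T_{0\mu}X^\mu_\chi\le\ell .
\end{equation}
In particular $\|\D\chi\|_2^2\le\ell$.

Let $f$ be a cutoff supported in the ball of (c) and equal to 1 on the concentric ball $B$ of radius $L/2$, with $0\le f\le1$ and $|df|\le C/L$. On its support $S_{0\mu}X^\mu_\chi$ has a fixed sign, and magnitude at least $m|\chi|^2$. Multiply Eq.~\eqref{W4} by $f^2$, integrate by parts, and use Eq.~\eqref{control}. With $Y=\|f\chi\|_2$, this gives
\begin{equation}
\tfrac12m^2Y^2\le\ell+\frac CL\,Y\sqrt\ell .
\end{equation}
Since $mL\le1$, it follows that
\begin{equation}\label{Y}
\ell\ge c\,m^4L^2Y^2.
\end{equation}

It remains to show that $\chi$ is not small on $B$. Put $v=\max(1-|\chi|,0)$. Because $|\chi|<1$ wherever $v>0$, we have $|dv|\le|\D\chi|+\frac12(k_{ab}k_{ab})^{1/2}$. By (a), the Euclidean Sobolev inequality applies up to a constant, and
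\begin{equation}\label{sob}
\|v\|_6\le C\bigl(\sqrt\ell+\sqrt{c_0L}\bigr).
\end{equation}
To justify its use at infinity, apply it first to the approximations $\chi_j$ of Section 3.2, for which $v$ has compact support. Both $\Do\chi_j$ and, by (b), $\lambda_j$ converge in $L^2$. Since $\mathcal L\psi_j\to0$, so do $A\chi_j$ and $\D\chi_j$. Fatou's lemma then gives Eq.~\eqref{sob}.

H\"older's inequality now yields
\begin{equation}
Y\ge\|1-v\|_{L^2(B)}\ge cL^{3/2}-CL\bigl(\sqrt\ell+\sqrt{c_0L}\bigr).
\end{equation}
Fix $c_0$ small. If $\ell\le c_0L$, then $Y\ge\frac12cL^{3/2}$, and Eq.~\eqref{Y} bounds $\ell$ below by a multiple of $m^4L^5$. If $\ell>c_0L$, then $\ell>c_0m^4L^5$ directly. In both cases
\begin{equation}
E-|P|\ge c_1M_4^2m^4L^5=c_1\Lambda^6L^5.
\end{equation}

\subsection{The Upper Bound}

We next construct exact solutions of the constraints with a prescribed bending profile. Let $p$ be a smooth radial function of compact support on $\mathbb R^3$, and let $\alpha>0$. For all sufficiently small $\ep=mL$, we will find data on the half-space with $k=0$, with dust on the brane, and with
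\begin{align}
H&=m\bigl[(\nabla^2p)(x/L)+O(\ep)\bigr],\label{Hp}\\
E&=\Lambda^6L^5\bigl(I[p]+\alpha+O(\ep)\bigr),\qquad I[p]=\int d^3x\,|\nabla p|^2(3+\nabla^2p).\label{Ep}
\end{align}
The term $\alpha$ is the mass of the dust, and it can be as small as we like.

Set $L=1$, so that $m=\ep$, and write $r=|x|$. Take $V=\{y\ge\pi(x)\}\subset\mathbb R^4$ with metric $u^2(dx^2+dy^2)$. The bulk constraints hold if $u$ is harmonic. Let $W=(1+\pi'^2)^{1/2}$, and let bars refer to the geometry of the graph in flat space, so that
\begin{equation}
\bar H=\nabla\cdot\frac{\nabla\pi}W,\qquad \bar R=\frac2{r^2}\Bigl(\frac{r\pi'^2}{W^2}\Bigr)',\qquad H=\frac{\bar H+3\p_{\bar n}\ln u}{u}.
\end{equation}
The only nontrivial brane constraint is $T_{00}=2M_4^2\F/u^2$, where
\begin{equation}\label{F}
\F=u^2(R_\Sigma+2mH)=\bar R-4\bar\nabla^2\ln u-2|\bar\nabla\ln u|^2+2\ep u\bar H+6\ep\,\p_{\bar n}u .
\end{equation}
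We use it to define the dust density. We thus have exact data as soon as $\F$ is nonnegative and integrable.

Say that a smooth radial function has order $-d$ if its $l$-th derivatives are $O(r^{-d-l})$ for all $l\ge0$. We take the finite sums
\begin{equation}
\pi=\ep(p+p_0)+\ep^2q_1+\ep^3q_2,\qquad u=1+\ep^2w_0+\ep^3w_1+\ep^4w_2 .
\end{equation}
The constant $p_0>\max|p|$ keeps $V$ inside $y>0$. The $q_j$ will have order $-1$ and vanish near the support of $p$. Each $w_j$ will be the decaying harmonic extension to $y\ge0$ of a smooth radial function of compact support. By the Poisson formula it falls as the inverse cube of the distance, and each derivative gains one more power. Taylor expansion of Eq.~\eqref{F} therefore gives
\begin{equation}\label{Fexp}
\F=\ep^2F_0+\ep^3F_1+\ep^4F_2+O\bigl(\ep^5(1+r)^{-4}\bigr).
\end{equation}
With $s=p'$, and with the $w_j$ evaluated at $y=0$,
\begin{equation}
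F_0=-4\nabla^2w_0+2\nabla^2p+\frac2{r^2}(rs^2)',\qquad F_j=-4\nabla^2w_j+2\nabla^2q_j+N_j\quad(j=1,2).
\end{equation}
Here $N_j$ has order $-4$ and depends only on $p$, $p_0$, and the functions of lower index. The cross term between $p$ and $q_j$ in $\bar R$ is absent because their supports are disjoint.

We make $F_0=0$ by choosing the compactly supported $w_0$ with
\begin{equation}
w_0'=\frac s2+\frac{s^2}{2r}.
\end{equation}
We then arrange, in turn, $F_1=0$ and $F_2=\alpha\varrho$, where $\varrho\propto(1+r^2)^{-2}$ has integral $\frac12$. Each step is an equation $\nabla^2(2q_j-4w_j)=\text{(a function of order $-4$)}$. Radial integration gives a solution $z=2q_j-4w_j$ of order $-1$. We split it as $2q_j=\zeta z$ and $-4w_j=(1-\zeta)z$, where the radial cutoff $\zeta$ vanishes near the support of $p$ and equals 1 at large $r$. For small $\ep$, Eq.~\eqref{Fexp} now shows that $\F$ is positive and integrable. Eq.~\eqref{Hp} is immediate.

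To find the energy, straighten the boundary at large distance by setting $y=x^4+\ep p_0+\Pi$. Here $\Pi$ is $\pi-\ep p_0$ times a cutoff in $x^4/r$. The falloff conditions then hold with $\tau=2$, and $h_{ij}=\delta_{i4}\p_j\Pi+\delta_{j4}\p_i\Pi$ up to terms that decay too fast to contribute. By Eq.~\eqref{stokes}, the two terms in Eq.~\eqref{ADM} are equal, and
\begin{equation}
E=4M_5^3\,\Phi,\qquad\Phi=\lim_{r\to\infty}\oint\pi'=\int d^3x\,\bar H.
\end{equation}
We obtain $\Phi$ by integrating Eq.~\eqref{F} with the measure $Wd^3x$. The Laplacian integrates to zero. So does $\p_{\bar n}u$, because $u$ is harmonic and has no flux at infinity. Also $\int d^3x\,\bar R=0$, so that $\bar R$ contributes only through $W-1$. We are left with
\begin{equation}\label{balance}
\frac{\alpha\ep^4}2=2\ep\Phi+\ep^4\int d^3x\Bigl[\frac{s^2(rs^2)'}{r^2}-2w_0'^2-2w_0's+s^2\nabla^2p\Bigr]+O(\ep^5).
\end{equation}
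After multiplication by $r^2$, and up to total derivatives, the four terms in brackets are
\begin{equation}\label{four}
\tfrac12s^4,\qquad-\tfrac12r^2s^2-rs^3-\tfrac12s^4,\qquad-r^2s^2-rs^3,\qquad\tfrac43rs^3 .
\end{equation}
Their sum is $-\frac12(3r^2s^2+\frac43rs^3)$, so the integral in Eq.~\eqref{balance} equals $-\frac12I[p]$. Hence $E=M_5^3\ep^3(I[p]+\alpha+O(\ep))$. Restoring $L$ gives Eq.~\eqref{Ep}. This calculation uses no spinors, and its agreement with Eq.~\eqref{galileon} checks the coefficient $3m+H$ independently.

Finally, choose $p$ with $\nabla^2p=2$ on the unit ball and $\nabla^2p\ge-1$ everywhere. This is possible because any compactly supported radial source of zero total charge has a compactly supported potential. Take $\alpha=1$. For small $\ep$ the data satisfy (a)--(c), and Eq.~\eqref{Ep} gives $E\le c_2\Lambda^6L^5$. This completes the proof of Eq.~\eqref{twosided}.

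The dimensionless cost $LE_*(L)$ is thus comparable to $(\Lambda L)^6$. Within the class (a)--(c), no higher-order interaction, bulk gravitational field, or distribution of matter makes the nonlinear regime parametrically cheaper to reach.

\section{Classical Stability}

For a slice of a smooth solution of all the field equations, one more relation is available \cite{NR}. The Gauss equation $R(\gamma)=K^2-K_{\mu\nu}K^{\mu\nu}$ can be combined with the trace of Eq.~\eqref{brane}, which is $R(\gamma)=3mK-T^\mu{}_\mu/(4M_4^2)$. If $\mathring K_{ab}$ is the traceless part of $K_{ab}$, the result is
\begin{equation}\label{K00}
(3m+2H)\,K^0{}_0=\tfrac23H^2+3mH-\mathring K_{ab}\mathring K_{ab}+2|J|^2+\frac{T^\mu{}_\mu}{4M_4^2}.
\end{equation}

\subsection{Zero Energy}

\emph{Suppose that the data on a slice of a solution obey Eq.~\eqref{cond} and have $E=0$. Then the 5D Riemann tensor vanishes on $V$. For a half-space end, $K_{\mu\nu}=0$ on the component of $\Sigma$ that reaches it. For a Euclidean end, $K_{\mu\nu}=m\gamma_{\mu\nu}$ on all of $\Sigma$. In each case $T_{\mu\nu}=0$ there.}
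\medskip

These are the values in the flat and self-accelerating vacua. To prove the statement, note that $P=0$, so every term of $\Q$ vanishes for every $\psi_\infty$. Using also the mirror identity for a half-space end, we obtain four spinors with $\hn\psi=0$. A parallel spinor with a zero vanishes identically. But Eq.~\eqref{poincare} makes $(\psi-\psi_0)/r$ square integrable in the end, while $\psi_0/r$ is not. The four spinors are therefore independent at every point. Hence $R_{ijMN}=0$, and Ricci flatness removes the remaining components.

On $\Sigma$, Eq.~\eqref{gauss} now gives
\begin{equation}\label{parallel}
\D_a\chi=\tfrac12K_{a\mu}ne^\mu\lambda,\qquad\D_a\lambda=\tfrac12K_{a\mu}ne^\mu\chi .
\end{equation}
We will use the fact that a vector tangent to the brane vanishes if it annihilates all spinors of one chirality.

For a Euclidean end, $\chi$ and $\lambda$ can take any values at a given point. From $\Do\chi=0$ and Eq.~\eqref{bvp} we have $\D_a\chi=\frac m2ne_a\lambda$. Comparison with Eq.~\eqref{parallel} gives $K_{a\mu}=m\gamma_{a\mu}$.

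For a half-space end, let $U$ be the open subset of $\Sigma$ on which $3m+H>|J|$. It contains the asymptotic region. On $U$, both solutions with $\Gamma\psi_\infty=\psi_\infty$ have $\lambda=0$. Their $\chi$'s are then independent, and Eq.~\eqref{parallel} forces $K_{a\mu}=0$. Conversely, every point with $K_{a\mu}=0$ is in $U$. So $U$ is also closed, and it contains the whole component.

In both cases $T_{0\mu}X^\mu_\chi=0$ for every value of $\chi$, so $T_{00}=0$. The dominant energy condition gives $T_{\mu\nu}=0$. Eq.~\eqref{K00} then fixes $K^0{}_0$ to be $m$ in the Euclidean case and $0$ in the half-space case.

\subsection{Negative Energy}

To see that $3m$ is optimal, we use the vacuum solutions of Ref.~\cite{GKMP} at their turning point. Take $k=0$ and the region $r\ge r_b$ of
\begin{equation}
g=\frac{dr^2}{f^2}+r^2d\Omega_3^2,\qquad f^2=1-\frac\mu{r^2}.
\end{equation}
With $f_b=f(r_b)$, we have $R_\Sigma=6/r_b^2$ and $H=-3f_b/r_b$. The constraint with $T_{\mu\nu}=0$ is $r_bf_b=1/m$, and it can be solved for any $f_b>0$. Then $H=-3mf_b^2$, and Eq.~\eqref{ADM} gives
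\begin{equation}
E=6\,\Omega_3M_5^3\,\mu=2\,\Omega_3M_4^2r_b^2\,(3m+H),
\end{equation}
where $\Omega_3$ is the volume of the unit 3-sphere. The energy becomes negative as soon as $H<-3m$. So no larger constant is possible in Eq.~\eqref{cond}.

Some lower bound on $H$ is needed even for a single asymptotically flat brane with trivial topology. Take a nonzero $p$ with $p'\le0$ in Section 4.2. By the last entry of Eq.~\eqref{four}, the cubic term in $I[tp]$ is negative for $t>0$. For large $t$, Eq.~\eqref{Ep} gives $E<0$ at every sufficiently small $L$. Such data satisfy (a). If $\nabla^2p<0$ on the closed unit ball, they also satisfy (c).

\subsection{When Positivity is Automatic}

The last examples solve the constraints, but they pass through $H=-\frac32m$, where Eq.~\eqref{K00} has no solution for $K^0{}_0$. This observation gives a general result. The idea of using the Gauss equation as a barrier between the two branches is due to Ref.~\cite{NR}.

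\medskip\noindent
\emph{Consider data with a half-space end and connected $\Sigma$, induced by a smooth solution. Suppose that for some constant $0\le\beta\le\frac32$,}
\begin{equation}\label{auto}
|J|\le\bigl|H+\tfrac32m\bigr|+\beta m,\qquad T^\mu{}_\mu<4M_4^2m^2(3-2\beta^2)
\end{equation}
\emph{everywhere on $\Sigma$. Then $E\ge|P|$.}
\medskip

At a point with $H=-\frac32m$, Eq.~\eqref{K00} would require $2|J|^2+T^\mu{}_\mu/(4M_4^2)\ge3m^2$. This contradicts Eq.~\eqref{auto}. Since $H\to0$ at infinity, continuity gives $H>-\frac32m$ on all of $\Sigma$. The first inequality in Eq.~\eqref{auto} then implies Eq.~\eqref{cond}.

For a static solution, or at a moment of time symmetry, $J=0$ and we may take $\beta=0$. This proves statement $(iii)$ of the Introduction. Its hypothesis on the trace holds for any fluid with $\rho\ge3p$.

\section{Curved Backgrounds}

Now let the bulk obey $R_{MN}=-4\kappa^2G_{MN}$ with $\kappa>0$, and add the tension term $3m\kappa\gamma_{\mu\nu}$ to the right-hand side of Eq.~\eqref{brane}. The background is the region $y\ge0$ of $dy^2+e^{2\kappa y}dx_\mu dx^\mu$, with $H=-3\kappa$. This is the negative-tension Randall--Sundrum brane \cite{RS} with a DGP term. Ref.~\cite{LPR} found that its radion is a ghost for $m<2\kappa$. We show that positivity of the energy in the opposite regime holds beyond perturbation theory.

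To make the energy finite, take the distinguished end to be $T^3\times[y_0,\infty)$, disjoint from $\Sigma$, with periodic spinors. In it we require
\begin{equation}
g=dy^2+e^{2\kappa y}\bigl(\delta_{ab}+O(e^{-4\kappa y})\bigr)dx^adx^b,\qquad|k|=O(e^{-4\kappa y}),
\end{equation}
with the same falloff for first derivatives. Let $H_y$ and $J_y$ refer to a surface of constant $y$, with normal $\p_y$. The charges are the background-subtracted Brown--York charges,
\begin{equation}
E=4M_5^3\lim_{y\to\infty}\int e^{\kappa y}(3\kappa-H_y),\qquad P_a=4M_5^3\lim_{y\to\infty}\int e^{\kappa y}(J_y)_a,
\end{equation}
where the integrals use the induced volume element.

Eq.~\eqref{W5} remains true if $\hn_i$ is replaced by $\hn_i\pm\frac i2\kappa e_i$, and hence $\hD$ by $\hD\mp2i\kappa$ \cite{GHHP}. We take the upper sign. The operator in Eq.~\eqref{bdyop} then acquires the term $-\frac32\kappa\Gamma$. At large $y$ choose $\psi_0=e^{\kappa y/2}\psi_\infty$, with $ie_4\psi_\infty=-\psi_\infty$ and $e_4=\p_y$. This is parallel for the new connection in the background, and its derivative is square integrable for our data. Applying the modified Eq.~\eqref{bdyop} to the surfaces of constant $y$, where $A$ drops out by chirality, reproduces the flux \eqref{flux}.

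On the brane, the new term adds $\frac32\kappa(|\chi|^2-|\lambda|^2)$ to the integrand of $\Q$. The tension adds $-\frac32\kappa|\chi|^2$. The only net change in Eq.~\eqref{Q}, apart from the connection, is therefore
\begin{equation}
3m+H\ \longrightarrow\ 3m-3\kappa+H.
\end{equation}

Two points in Section 3.2 must be checked. The adjoint problem now reverses both $\Gamma$ and the sign in the connection. This leaves the term $-\frac32\kappa\Gamma$ unchanged, so the mirror identity has the same positive terms. Also, Hardy's inequality becomes
\begin{equation}
\int f^2e^{3\kappa y}dy\le\Bigl(\frac2{3\kappa}\Bigr)^2\int f'^2e^{3\kappa y}dy.
\end{equation}
For either sign, the connection adds at most $\frac12\kappa|\xi|$ to the bound on $|\p_y|\xi||$. This can be absorbed, because $\frac2{3\kappa}\cdot\frac\kappa2<1$. The rest of the argument is unchanged, and we conclude:

\medskip\noindent
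\emph{For these asymptotics, $E\ge|P|$ whenever}
\begin{equation}
3(m-2\kappa)+(H+3\kappa)\ge|J|.
\end{equation}
The second bracket vanishes in the background. The background therefore satisfies the condition strictly for $m>2\kappa$, which is the entire range in which the radion has a positive kinetic term.

\section{Conclusions}

The cubic Goldstone energy of the DGP model has an exact counterpart in the 5D theory, given by Eq.~\eqref{energy}. We drew three conclusions from it. First, reaching the nonlinear regime over a length $L$ costs an energy comparable to $\Lambda^6L^5$, so the scale $\Lambda$ is a property of the full constraint equations. Second, negative energy requires $H-|J|<-3m$ somewhere on the brane. This replaces the order-of-magnitude criterion of Ref.~\cite{LPR} by an optimal one that needs no symmetry. Third, in anti-de Sitter space the linear ghost threshold is also the limit of a nonlinear positive energy theorem.

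These are classical statements about initial data on spin manifolds. Their quantum interpretation rests on the usual identification of $1/L$ with the energy of one quantum. We have not shown that Eq.~\eqref{cond} is preserved in time. We have also not determined whether $3m$ remains the best constant when only a single asymptotically flat brane is allowed. The analyticity obstruction to a conventional UV completion \cite{Adams} is a separate matter, and it is unaffected.

\end{document}
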